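\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{parskip}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title[A short proof of the Cheng--Qi bounds]
{A short proof of the Cheng--Qi bounds for eigenvalue ratios of the Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35P15, 58C40}
\keywords{Laplacian, Dirichlet eigenvalues, universal inequalities}

\begin{abstract}
We give a short proof of the theorem of Cheng and Qi on the ratio
$(\lambda_2+\cdots+\lambda_{n+1})/\lambda_1$ of Dirichlet eigenvalues of a
bounded domain in $\mathbf{R}^n$. We first prove a general inequality for the
second moments of the first eigenfunction. The theorem then follows from the
Rayleigh--Ritz inequality, applied once to $n$ trial functions and once to
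$n+1$. The proof also yields a slightly stronger, unconditional bound.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega$ be a bounded domain in $\mathbf{R}^n$, and denote by
$$
0<\lambda_1<\lambda_2\leq\lambda_3\leq\cdots
$$
the eigenvalues, counted with multiplicity, of the problem
\begin{equation}\label{problem}
\left\{\begin{aligned}
-\Delta u&=\lambda u &&\text{in }\Omega,\\
u&=0 &&\text{on }\partial\Omega.
\end{aligned}\right.
\end{equation}
The boundary condition means $u\in H_0^1(\Omega)$, and no regularity of
$\partial\Omega$ will be needed.

In the plane, Payne, P\'olya and Weinberger \cite{PPW} found the bounds
$\lambda_2/\lambda_1\leq3$ and $(\lambda_2+\lambda_3)/\lambda_1\leq6$. Their
conjecture that the disk maximizes the first ratio was proved by Ashbaugh and
Benguria \cite{AB1}. The bound for the second ratio was lowered to $3+\sqrt7$ by
Brands \cite{B}, to $5.622$ by Hile and Protter \cite{HP}, to
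$(15+\sqrt{345})/6$ by Marcellini \cite{M}, and to $5.3507$ by Chen and Zheng
\cite{CZ}. The last paper also contains the implication
\begin{equation}\label{CZ}
\frac{\lambda_2}{\lambda_1}\geq2-\frac{\lambda_1}{\lambda_4}
\quad\Longrightarrow\quad
\frac{\lambda_2+\lambda_3}{\lambda_1}\leq5+\frac{\lambda_1}{\lambda_4}.
\end{equation}

In $n$ dimensions, Ashbaugh and Benguria \cite{AB2} obtained
\begin{equation}\label{AB}
\frac{\lambda_2+\cdots+\lambda_{n+1}}{\lambda_1}
\leq n+3+\frac{\lambda_1}{\lambda_2}.
\end{equation}
The ball is expected to maximize the left side. Li, Tang and Zhang \cite{LTZ}
have recently proved the corresponding sharp bound for the harmonic mean of the
gaps $\lambda_j-\lambda_1$, $2\leq j\leq n+1$, but this does not control their
sum. The purpose of this paper is to give a short proof of the following common
extension of \eqref{CZ} and \eqref{AB}.

\begin{theorem}[Cheng and Qi \cite{CQ}]\label{main}
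For every bounded domain $\Omega\subset\mathbf{R}^n$ and every index
$1\leq i\leq n+2$, one or both of the following inequalities hold:
\begin{enumerate}
\item $\dfrac{\lambda_2}{\lambda_1}<2-\dfrac{\lambda_1}{\lambda_i}$,
\smallskip
\item $\dfrac{\lambda_2+\cdots+\lambda_{n+1}}{\lambda_1}
\leq n+3+\dfrac{\lambda_1}{\lambda_i}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Our proof gives more. With $y_+=\max\{y,0\}$, every bounded domain satisfies
\begin{equation}\label{uncond}
\frac{\lambda_2+\cdots+\lambda_{n+1}}{\lambda_1}
\leq n+3+\frac{\lambda_1}{\lambda_{n+2}}
+\frac{\lambda_{n+2}}{\lambda_{n+2}-\lambda_1}
\left(2-\frac{\lambda_2}{\lambda_1}-\frac{\lambda_1}{\lambda_{n+2}}\right)_+^2 .
\end{equation}
\end{remark}

\begin{remark}
The trial functions are the usual ones. If $u$ is the first eigenfunction, they
are the products $x_\alpha u$ with suitably chosen axes \cite{PPW,AB2}, and the
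power $u^t$ of Brands \cite{B}. Theorem \ref{general} below recasts the analytic
part of \cite{CQ}: the orthogonality relation, the Cauchy--Schwarz step and the
choice of $t$ in its proof all appear there. Lemma \ref{rotation} combines the
QR factorization, as used in \cite{CQ}, with a form of Hersch's principle for
sums of reciprocal eigenvalues \cite{H}; such a principle is also applied to
Dirichlet gaps in \cite{LTZ}. Both statements are proved in full below.

The difference lies in how these tools are combined. Cheng and Qi expand the
trial functions in eigenfunctions and compare the coefficients by means of three
summation identities and a recursive estimate. We apply Hersch's principle to all
$n+1$ trial functions together. A single number $\eta\geq0$ then measures both
what is gained on the $x_\alpha u$ and what may be lost on $u^t$, and it cancels.
No expansions, summation identities or recursions are needed.
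\end{remark}

\section{Main results and proofs}

After a dilation we may assume that $\lambda_1=1$, and we write
$\mu_j=\lambda_j-1$. Integrals are taken over $\Omega$, and $\|\cdot\|$ and
$\perp$ refer to $L^2(\Omega)$. Let $u_1,u_2,\dots$ be real orthonormal
eigenfunctions of \eqref{problem}, with $u=u_1$ positive. Recall that $u$ is
bounded, so that $u^p\in H_0^1(\Omega)$ for $p\geq1$. On $H_0^1(\Omega)$ define
$$
Q(f,g)=\int(\nabla f\cdot\nabla g-fg),\qquad Q(f)=Q(f,f).
$$
Then $Q(u,\cdot)=0$, and the Rayleigh--Ritz inequality reads
\begin{equation}\label{RR}
Q(f)\geq\mu_{k+1}\|f\|^2\qquad\text{if } f\perp u_1,\dots,u_k.
\end{equation}

Take Cartesian coordinates $x_1,\dots,x_n$ with origin at the center of mass of
$u^2$. The functions $v_\alpha=x_\alpha u\in H_0^1(\Omega)$ are then orthogonal
to $u$. From $-\Delta v_\alpha-v_\alpha=-2\partial_\alpha u$ we get, for
$f\in H_0^1(\Omega)$,
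\begin{equation}\label{Qv}
Q(v_\alpha,f)=-2\int f\,\partial_\alpha u,\qquad
Q(v_\alpha,v_\beta)=-\int x_\beta\,\partial_\alpha(u^2)=\delta_{\alpha\beta}.
\end{equation}
Call $\varphi\in H_0^1(\Omega)$ \emph{admissible} if $\varphi\perp u$ and
$v_1,\dots,v_n,\varphi$ are orthonormal with respect to $Q$. We begin with a
general inequality, valid for any choice of the axes.

\begin{theorem}\label{general}
Let $r>0$, and suppose that $\|\varphi\|^2\leq r$ for every admissible $\varphi$.
Then
$$
\sum_{\alpha=1}^n\frac1{\|v_\alpha\|^2}\leq4-\frac1{1+r}.
$$
\end{theorem}

\begin{proof}[Proof of Theorem \ref{general}]
Put $\varepsilon=\frac1{2(1+r)}$ and $t=\frac1{1-\varepsilon}>1$. Let $w$ be the
positive multiple of $u^t$ with $\|\nabla w\|=1$, and let $d=\int uw$. Testing
$-\Delta u=u$ against $u^{2t-1}$ gives
$$
\int u^{2t}=\frac{2t-1}{t^2}\int|\nabla u^t|^2
=(1-\varepsilon^2)\int|\nabla u^t|^2 .
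$$
Hence $\|w\|^2=1-\varepsilon^2$ and $Q(w)=\varepsilon^2$. By the chain rule,
\begin{equation}\label{chain}
\partial_\alpha(uw)=(t+1)\,w\,\partial_\alpha u
=(2-\varepsilon)\,u\,\partial_\alpha w.
\end{equation}
The left side has integral zero, so $Q(v_\alpha,w)=0$ by \eqref{Qv}. Therefore
$(w-du)/\varepsilon$ is admissible, and
$1-\varepsilon^2-d^2=\|w-du\|^2\leq r\varepsilon^2$. That is,
$$
d^2\geq1-(1+r)\varepsilon^2=1-\frac\varepsilon2 .
$$
Integration by parts and \eqref{chain} also give
$$
d=-\int x_\alpha\,\partial_\alpha(uw)
=-(2-\varepsilon)\int v_\alpha\,\partial_\alpha w ,
$$
so $d^2\leq(2-\varepsilon)^2\|v_\alpha\|^2\|\partial_\alpha w\|^2$. Since
$\sum_\alpha\|\partial_\alpha w\|^2=1$, we conclude that
\[
\sum_{\alpha=1}^n\frac1{\|v_\alpha\|^2}\leq\frac{(2-\varepsilon)^2}{d^2}
\leq4-2\varepsilon=4-\frac1{1+r}.\qedhere
\]
\end{proof}

To pass to Theorem \ref{main} we need one lemma, which will be used twice.

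\begin{lemma}\label{rotation}
Let $f_1,\dots,f_m\in H_0^1(\Omega)$ satisfy $f_k\perp u$ and
$Q(f_k,f_l)=\delta_{kl}$. There is an orthogonal matrix $O$ such that
$g_k=\sum_lO_{kl}f_l$ satisfies $g_k\perp u_1,\dots,u_k$ and
$\|g_k\|^2\leq1/\mu_{k+1}$ for $1\leq k\leq m$. In particular,
\begin{equation}\label{trace}
\sum_{k=1}^m\|f_k\|^2\leq\sum_{k=1}^m\frac1{\mu_{k+1}}.
\end{equation}
\end{lemma}

\begin{proof}
Let $A$ be the $m\times m$ matrix with entries $A_{kj}=\int f_ku_{j+1}$. By the
QR factorization, $OA$ is upper triangular for some orthogonal $O$. This says that
$g_k\perp u_2,\dots,u_k$. Also $g_k\perp u_1$ and $Q(g_k)=1$, so \eqref{RR} gives
$\|g_k\|^2\leq1/\mu_{k+1}$. Finally, $\sum_kf_k^2=\sum_kg_k^2$ pointwise, which
gives \eqref{trace}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma \ref{rotation} to $v_1,\dots,v_n$. For these functions $O$ is simply
an orthogonal change of coordinates, so we may choose the axes so that
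$$
\eta_\alpha:=\frac1{\mu_{\alpha+1}}-\|v_\alpha\|^2\geq0
\qquad(1\leq\alpha\leq n).
$$
Put $\eta=\eta_1+\cdots+\eta_n$. Since
$\|v_\alpha\|^{-2}\geq\mu_{\alpha+1}\geq\mu_2$,
\begin{equation}\label{gain}
\sum_{\alpha=1}^n\left(\frac1{\|v_\alpha\|^2}-\mu_{\alpha+1}\right)
=\sum_{\alpha=1}^n\frac{\mu_{\alpha+1}}{\|v_\alpha\|^2}\,\eta_\alpha
\geq\mu_2^2\,\eta.
\end{equation}
Next apply \eqref{trace} to $v_1,\dots,v_n,\varphi$, where $\varphi$ is any
admissible function. This gives
$$
\|\varphi\|^2\leq\frac1{\mu_{n+2}}+\eta=:r.
$$
Now use \eqref{gain}, Theorem \ref{general}, and the inequality
$1/y\geq2s-s^2y$ for $y>0$. For every real $s$ we obtain
$$
\sum_{\alpha=1}^n\mu_{\alpha+1}+\mu_2^2\,\eta\leq4-\frac1{1+r}
\leq4-2s+s^2\left(1+\frac1{\mu_{n+2}}\right)+s^2\eta.
$$
If $0\leq s\leq\mu_2$, the terms in $\eta$ can be dropped, and so
\begin{equation}\label{final}
\sum_{\alpha=1}^n\mu_{\alpha+1}\leq4-2s+\frac{s^2}{1-1/\lambda_{n+2}}
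\qquad(0\leq s\leq\mu_2).
\end{equation}
Suppose that (1) fails, and take $s=1-1/\lambda_i$. The failure of (1) means that
$s\leq\mu_2$, and $1\leq i\leq n+2$ gives $0\leq s\leq1-1/\lambda_{n+2}$. The
right side of \eqref{final} is therefore at most $4-s=3+1/\lambda_i$, which is
(2).
\end{proof}

\begin{remark}
With $\gamma=1-1/\lambda_{n+2}$, the right side of \eqref{final} equals
$4-\gamma+(\gamma-s)^2/\gamma$. The choice $s=\min\{\mu_2,\gamma\}$ proves
\eqref{uncond}.
\end{remark}

\begin{remark}
We did not need the auxiliary inequality \cite[Theorem 2.1]{CQ}, but it too
follows from Theorem \ref{general}. Keep the axes chosen above, so that
$a_{\alpha j}=\int v_\alpha u_j$ vanishes for $j\leq\alpha$. Note that
$Q(u_j,f)=\mu_j\int u_jf$. If $f\perp u$ and $Q(f)=1$, then \eqref{RR}, applied
to $f-\sum_{j=2}^k(\int fu_j)u_j$, gives
\begin{equation}\label{shift}
\mu_{k+1}\|f\|^2\leq1+\sum_{j=2}^k(\mu_{k+1}-\mu_j)\Bigl(\int fu_j\Bigr)^2
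\qquad(k\geq1).
\end{equation}
For admissible $\varphi$ and $j\geq2$, Bessel's inequality for the nonnegative
form $Q$, applied to $u_j$ and the system $v_1,\dots,v_n,\varphi$, gives
$(\int\varphi u_j)^2\leq1/\mu_j-\sum_\alpha a_{\alpha j}^2$. By \eqref{shift}, for
any $l\geq1$ Theorem \ref{general} applies with $r$ equal to
$$
r_l=\frac1{\mu_{l+1}}\left[1+\sum_{j=2}^l(\mu_{l+1}-\mu_j)
\Bigl(\frac1{\mu_j}-\sum_{\alpha=1}^na_{\alpha j}^2\Bigr)\right].
$$
Using \eqref{shift} again with $f=v_\alpha$, and writing $\sigma_l=1+1/r_l$, we
arrive at
$$
\sum_{\alpha=1}^n
\frac{\mu_{k+1}}{1+\sum_{j=\alpha+1}^k(\mu_{k+1}-\mu_j)a_{\alpha j}^2}
\leq3+\frac1{\sigma_l}\qquad(k,l\geq1).
$$
This is the inequality of Cheng and Qi in the normalization $\lambda_1=1$.
\end{remark}

\end{document}
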